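\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\real}{\mathbb{R}}
\newcommand{\rat}{\mathbb{Q}}
\newcommand{\cplx}{\mathbb{C}}
\newcommand{\aff}{\mathbb{A}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Xa}{\mathcal{X}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dual}{\mathcal{D}}
\newcommand{\sha}{\mathbf{A}}
\newcommand{\sht}{\mathbf{T}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\pt}{\operatorname{pt}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ex}{\operatorname{Ex}}

\begin{document}

\title[L-Classes of Singular Covering Spaces]
  {L-Classes of Singular Covering Spaces via the Pontrjagin-Thom Collapse}
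\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Banagl proved that the topological L-class of an L-pseudomanifold transfers to
the L-class of any finite cover, so that L-class and signature are
multiplicative. We derive this directly from the definition of the L-class.
The product of the cover with a ball embeds as an open subset into the product
of the base with a sphere, and so the two L-classes are computed by signatures
of the same fibers. The proof needs neither signature homology nor the case of
smooth manifolds, and it applies to every self-dual constructible complex of
sheaves. We also give a shortened deduction of Banagl's application to the
Brasselet-Sch\"urmann-Yokura conjecture for $3$-folds with trivial canonical
class.
\end{abstract}

\maketitle

\tableofcontents


\section{Introduction}

A $d$-fold cover of a closed oriented manifold has $d$ times the signature of
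the base. In the smooth category one reads this off from the Hirzebruch
signature theorem; in the topological category it is due to Schafer
\cite{schafer}. Global Poincar\'e duality does not suffice, as the Poincar\'e
complexes of Wall \cite{wall} demonstrate. For singular spaces with local
duality, the question was answered by Banagl in \cite{cover}. His result
concerns \emph{L-pseudomanifolds}, whose definition is recalled in Section
\ref{sec.lclasses}. Oriented Whitney stratified Witt spaces, and hence
pure-dimensional complex varieties, are examples. Throughout this paper,
homology and cohomology have rational coefficients.

\begin{thm}[Banagl; Transfer and Multiplicativity of L-Classes]
\label{thm.main}
Suppose that $p:(X',\Xa')\to (X,\Xa)$ is a stratified map of oriented Whitney
stratified pseudomanifolds which is an orientation preserving topological
covering of finite degree $d$. If $(X,\Xa)$ is a closed L-pseudomanifold, then
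so is $(X',\Xa')$, and
\[ L_*(X',\Xa') = p_!\, L_*(X,\Xa), \qquad
   p_* L_*(X',\Xa') = d\cdot L_*(X,\Xa). \]
Here $p_!:H_*(X)\to H_*(X')$ denotes the transfer. In particular, the
signatures satisfy $\sigma(X',\Xa')=d\cdot \sigma(X,\Xa)$.
\end{thm}

This combines Theorems 1.1 and 1.2 of \cite{cover}. The proof given there is a
reduction to smooth manifolds. It relies on piecewise linear signature
homology, a generalized homology theory constructed in \cite{twisted}, and on
the theorem that smooth bordism surjects onto this theory away from $2$. A
multiple of $X$ is thus bordant over $X$ to a smooth manifold. The bordism is
lifted to the cover along with its triangulation, collars and sheaves, and
Hirzebruch's theorem is applied at the smooth end. For Witt spaces, Banagl
later obtained a second proof as a special case of his transfer formula for
block bundles \cite{bundle}, which uses mock bundles, Witt bordism and the
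symmetric L-spectrum.

We shall show that the theorem can be read off from the definition of its
terms. Following Thom, one defines $L_*(X)$ by the signatures of regular fibers
of maps from $X\times S^k$ to spheres, with $k$ large. The proof, given in
Section \ref{sec.covers}, has three steps.
\begin{enumerate}
\item If $B\subset \real^k\subset S^k$ is an open ball, then $U=X'\times B$ is
  an open subset not only of $X'\times S^k$, but also of $X\times S^k$.
\item Extension by zero from $U$ to $X\times S^k$ is the cohomological transfer.
\item A map from $U$ to a sphere which is constant near infinity extends to
  both $X'\times S^k$ and $X\times S^k$, and the two extensions have the same
  general fiber.
\end{enumerate}
No signature is ever computed. Moreover, the axioms that distinguish the
sheaves of an L-pseudomanifold play no role in these steps. We therefore obtain
\[ L_*(X';p^*\sha)=p_!\,L_*(X;\sha) \]
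for every self-dual constructible complex $\sha$ on $X$ (Theorem
\ref{thm.sheaf}).

The ingredients are classical. Steps (1) and (2) are the standard construction
of the stable transfer, see Kahn-Priddy \cite{kahnpriddy}, Becker-Gottlieb
\cite{beckergottlieb} and \cite[Ch.~4]{adams}. The same collapse map defines
the transfers in \cite{bundle}, which is the closest earlier work in method.
Step (3) uses based maps to spheres, as do the relative L-classes of
\cite[\S 2]{bcs} and \cite[\S 5.2]{woolf}. Our contribution is the observation
that these steps already prove the theorem, with no intermediate homology
theory and no comparison with manifolds. All three are proved below.

The second main result of \cite{cover} applies Theorem \ref{thm.main} to the
Hodge L-class $T_{1*}$ of Brasselet, Sch\"urmann and Yokura \cite{bsy}.

\begin{thm}[Banagl] \label{thm.bsy}
If a normal connected complex projective $3$-fold $X$ has at worst canonical
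singularities, trivial canonical divisor and $H^1(X;\OO_X)\neq 0$, then
$T_{1*}(X)=L_*(X)$.
\end{thm}

The equality has since been established for all projective rational homology
manifolds by Fern\'andez de Bobadilla and Pallar\'es \cite{fp}, and for compact
ones by these authors and Saito \cite{fps}. The recent preprint \cite{tan} of
Tan treats the intersection cohomology version for compact pure-dimensional
varieties. We use none of these results. Section \ref{sec.bsy} deduces Theorem
\ref{thm.bsy} by Banagl's strategy, but without his case distinctions by
irregularity and by ADE type. Section \ref{sec.example} illustrates the
geometry of the covering argument in an example.


\section{Self-Dual Sheaves and Their L-Classes}
\label{sec.lclasses}

This section recalls the definitions needed to state Theorem \ref{thm.main}.
Let $X$ be a closed oriented pseudomanifold of dimension $n$, embedded in a
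smooth manifold and equipped with a Whitney stratification $\Xa$. Strata are
taken to be connected. By \cite{goresky}, $X$ is a compact polyhedron. A map
defined on an open subset of $X$ is \emph{smooth} if it extends locally to a
smooth map on the ambient manifold. A \emph{regular value} is a point that is a
regular value of the restriction to every stratum. By Sard's theorem, almost
all points of a target manifold are regular values. A \emph{stratified map} is
a proper map that extends smoothly to the ambient manifolds and sends each
stratum submersively to a stratum.

A \emph{self-dual complex} on $X$ is a bounded $\Xa$-constructible complex
$\sha$ of sheaves of real vector spaces, together with an isomorphism
$\delta:\dual\sha[n]\to\sha$ in the derived category such that
$\dual\delta[n]=\pm\delta$. Here $\dual$ is Verdier duality. The signature
$\sigma(X;\sha)$ is that of the form induced by $\delta$ on hypercohomology in
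degree $-n/2$. It is zero if $n$ is odd or the form is skew-symmetric.

We regard $S^m=\real^m\cup\{\infty\}$ as oriented, with orientation class
$u_m\in H^m(S^m)$. Self-dual complexes pass to products with spheres and to
fibers of maps to spheres. For the projection $\pi:X\times S^k\to X$, the
orientation of the fibers identifies $\pi^!\sha$ with $\pi^*\sha[k]$ and makes
it self-dual. Next, let $f:X\to S^m$ be smooth, let $y$ be a regular value and
let $j:Y=f^{-1}(y)\hookrightarrow X$ be the inclusion. By Thom's isotopy lemma,
$f$ is a trivial stratified bundle over a disc around $y$. The orientation of
the disc identifies $j^!\sha$ with $j^*\sha[-m]$ and makes it self-dual on $Y$.
We set
\[ \sigma(f,y;\sha)=\sigma(Y;j^!\sha). \]
By its construction, this number depends only on the restrictions of $f$ and
$(\sha,\delta)$ to an arbitrary open neighborhood of $Y$.

\begin{prop}[Serre \cite{serre}] \label{prop.serre}
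Let $K$ be a finite CW complex and $2m\geq \dim K+2$. Then
$g\mapsto g^*u_m$ induces an isomorphism from the rationalized cohomotopy group
$[K,S^m]\otimes\rat$ to $H^m(K)$. In particular, the classes $g^*u_m$ span
$H^m(K)$.
\end{prop}

Since the signature is a bordism invariant, $\sigma(f,y;\sha)$ depends only on
the homotopy class of $f$, and it is additive on $[X,S^m]$ when $2m\geq n+2$.
This leads to the definition of L-classes, due to Thom \cite{thom} for rational
homology manifolds, to Goresky and MacPherson \cite{gm} for intersection chains
and to Cappell and Shaneson \cite[\S 5]{cs} for self-dual complexes. See also
\cite[\S 8.2]{book}.

\begin{defn} \label{def.l}
For $2m\geq n+2$, the class $L_m(X;\sha)\in H_m(X)$ is characterized by
\begin{equation} \label{equ.thom}
\langle f^*u_m,\, L_m(X;\sha)\rangle=\sigma(f,y;\sha)
\end{equation}
for all smooth $f:X\to S^m$ and all regular values $y$. In an arbitrary degree
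$i\geq 0$, the class $L_i(X;\sha)\in H_i(X)$ is given by
\begin{equation} \label{equ.stable}
\langle \xi,\, L_i(X;\sha)\rangle =
\langle \xi\times u_k,\, L_{i+k}(X\times S^k;\pi^!\sha)\rangle,
\qquad \xi\in H^i(X),
\end{equation}
for any sufficiently large $k$. We take $k$ divisible by $4$, so that no signs
occur.
\end{defn}

The class given by (\ref{equ.stable}) is independent of $k$ and agrees with the
one given by (\ref{equ.thom}) when both apply. Taking $\xi=1$ and the
projection $X\times S^k\to S^k$ shows that
$\langle 1,L_0(X;\sha)\rangle=\sigma(X;\sha)$.

\begin{defn}[\cite{memoir}, \cite{cover}] \label{def.sd}
A self-dual complex $\sha$ belongs to $SD(X,\Xa)$ if
\begin{itemize}
\item on the top strata it is isomorphic to $\real[n]$, with $\delta$
  compatible with the orientation,
\item its cohomology sheaves vanish in degrees below $-n$, and
\item on each singular stratum of codimension $s$, they vanish in degrees above
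  $\bar n(s)-n$, where $\bar n$ is the upper middle perversity.
\end{itemize}
One calls $(X,\Xa)$ an \emph{L-pseudomanifold} if such a complex exists, and
then puts $L_*(X,\Xa)=L_*(X;\sha)$ and $\sigma(X,\Xa)=\sigma(X;\sha)$.
\end{defn}

The notation is justified by \cite{lclass}, where these invariants are shown to
be the same for all $\sha\in SD(X,\Xa)$. For a compact pure-dimensional complex
variety one may take the intersection chain sheaf, which yields the
Goresky-MacPherson class $L_*(X)$.


\section{Transfer of L-Classes Under Finite Coverings}
\label{sec.covers}

Let $p:X'\to X$ be a stratified map of closed oriented Whitney stratified
$n$-dimensional pseudomanifolds which is a covering of finite degree $d$. A
locally injective submersion preserves dimension. Hence $p$ sends each stratum
of $X'$ to a stratum of $X$ of the same dimension. As $p$ is a local
homeomorphism, $p^*=p^!$ commutes with $\dual$. So the pullback $p^*\sha$ of a
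self-dual complex is a self-dual complex.

The transfer $p_!$ assigns to a singular simplex the sum of its $d$ lifts,
whence $p_*p_!=d$. Its dual is the map
\[ \tau: H^*(X')=H^*(X;p_*\rat_{X'})\longrightarrow H^*(X) \]
induced by the homomorphism $p_*\rat_{X'}\to\rat_X$ that sums over each fiber.

Let $B\subset\real^k$ be the open unit ball and put $U=X'\times B$. This is an
open subset of $X'\times S^k$. We begin by placing it in $X\times S^k$ as well.

\begin{lemma} \label{lem.embed}
For all sufficiently large $k$, there is a smooth map $h:X'\to\real^k$ such that
\[ e:U\longrightarrow X\times\real^k\subset X\times S^k,\qquad
   e(x',v)=(p(x'),\,h(x')+v), \]
is a smooth, stratum preserving homeomorphism onto an open subset.
\end{lemma}
\begin{proof}
Embedding the ambient manifold of $X'$ into $\real^k$ gives a smooth injective
map $h$. The pairs $(x',x'')$ with $p(x')=p(x'')$ and $x'\neq x''$ form a
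closed subset of the compact space $X'\times X'$, because $p$ is locally
injective. After multiplying $h$ by a constant, we thus have
$|h(x')-h(x'')|\geq 2$ for all such pairs. Then $e$ is injective. It is the
shear $(x',v)\mapsto(x',h(x')+v)$ followed by $p\times\id$, so it is smooth,
open and stratum preserving.
\end{proof}

The one-point compactification
$U^+=(X'\times\overline B)/(X'\times\partial B)$ is a finite CW complex of
dimension $n+k$. Sending the complements of $U$ and $e(U)$ to the added point
$+$ defines collapse maps
\[ X'\times S^k\stackrel{c'}{\longrightarrow} U^+
   \stackrel{c}{\longleftarrow} X\times S^k. \]
On $\widetilde H^*(U^+)=H^*_c(U)$, both induce extension by zero. Let
$b\in H^k_c(B)$ be the orientation class.

\begin{lemma} \label{lem.transfer}
For $\xi\in H^i(X')$, we have $c'^*(\xi\times b)=\xi\times u_k$ and
$c^*(\xi\times b)=\tau(\xi)\times u_k$.
\end{lemma}
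\begin{proof}
The first formula holds since $b$ extends by zero to $u_k$. For the second, let
$q:X\times\real^k\to X$ be the projection. Extension by zero along $e$, from
$H^*_c(U)$ to $H^*_c(X\times\real^k)$, is obtained by taking hypercohomology
over $X$ of the morphism
\[ p_*\rat_{X'}[-k]\cong Rq_!\,e_!\,\rat_U\longrightarrow
   Rq_!\,\rat_{X\times\real^k}\cong\rat_X[-k]. \]
The two isomorphisms are given by the orientation classes of $B$ and $\real^k$.
Up to the common shift, this morphism is a homomorphism of sheaves, and so it
is determined by its stalks. The stalk at $x$ is extension by zero,
\[ \bigoplus_{x'\in p^{-1}(x)} H^k_c(h(x')+B)\longrightarrow H^k_c(\real^k), \]
which takes the orientation class of each ball to that of $\real^k$. The
homomorphism is therefore summation over the fiber, and it induces $\tau$.
Extending by zero once more, from $X\times\real^k$ to $X\times S^k$, gives the
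formula.
\end{proof}

Let $\sha$ be a self-dual complex on $X$. Write $\pi,\pi'$ for the projections
of $X\times S^k$ and $X'\times S^k$ to their first factors, and put
\[ \sht=\pi^!\sha,\qquad \sht'=\pi'^!p^*\sha. \]
We have $\pi e=p\pi'$ on $U$. On each ball $\{x'\}\times B$, the map $e$ is a
translation and so preserves the orientation. Consequently,
\begin{equation} \label{equ.sheaves}
e^*\sht\cong\sht'|_U \quad\text{as self-dual complexes.}
\end{equation}

\begin{lemma} \label{lem.local}
If $2m\geq n+k+2$, then for every $a\in H^m(U^+)$,
\[ \langle c'^*a,\, L_m(X'\times S^k;\sht')\rangle
  =\langle c^*a,\, L_m(X\times S^k;\sht)\rangle. \]
\end{lemma}
\begin{proof}
By Proposition \ref{prop.serre}, we may assume that $a=g^*u_m$ for a map
$g:U^+\to S^m$. After a rotation of $S^m$, $g(+)=\infty$.

We may also assume that $g$ is constant near $+$ and that $gc$ is smooth. To
see this, choose a smooth map $f_1:X\times S^k\to S^m$ whose spherical distance
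from $gc$ is everywhere less than $\pi/4$. Choose a smooth map
$\lambda:S^m\to S^m$ of degree one that sends the hemisphere centered at
$\infty$ to $\infty$. Then $\lambda f_1$ equals $\infty$ outside a compact
subset of $e(U)$. Hence $\lambda f_1=g_1c$ for a map $g_1:U^+\to S^m$ that is
constant near $+$. The geodesic homotopy from $gc$ to $f_1$, followed by
$\lambda$, has the constant value $\infty$ outside $e(U)$. It thus descends to
a homotopy $\lambda g\simeq g_1$, and we may replace $g$ by $g_1$.

Now set $f=gc$ and $f'=gc'$. The map $f'$ equals $fe$ on $U$ and equals
$\infty$ outside a compact subset of $U$, so it is smooth as well. Let
$y\neq\infty$ be a regular value of both $f$ and $f'$. Then $U$ is a
neighborhood of $f'^{-1}(y)$ and $e(U)$ is a neighborhood of $f^{-1}(y)$. The
homeomorphism $e$ identifies these neighborhoods, the maps $f'$ and $f$ on
them, and by (\ref{equ.sheaves}) the self-dual complexes. Therefore
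\[ \sigma(f',y;\sht')=\sigma(f,y;\sht). \]
Since $c'^*a=f'^*u_m$ and $c^*a=f^*u_m$, the lemma follows from
(\ref{equ.thom}).
\end{proof}

\begin{thm} \label{thm.sheaf}
Every self-dual complex $\sha$ on $X$ satisfies
\[ L_*(X';p^*\sha)=p_!\,L_*(X;\sha). \]
\end{thm}
\begin{proof}
Choose $k\geq n+2$ divisible by $4$ and large enough for (\ref{equ.stable}) and
Lemma \ref{lem.embed}. Let $\xi\in H^i(X')$ and $m=i+k$. Then $2m\geq n+k+2$.
We apply Lemma \ref{lem.local} to $a=\xi\times b$, whose two pullbacks are given
by Lemma \ref{lem.transfer}, and use (\ref{equ.stable}) on either side:
\begin{align*}
\langle\xi,\,L_i(X';p^*\sha)\rangle
&=\langle\xi\times u_k,\,L_m(X'\times S^k;\sht')\rangle\\
&=\langle\tau(\xi)\times u_k,\,L_m(X\times S^k;\sht)\rangle\\
&=\langle\tau(\xi),\,L_i(X;\sha)\rangle
 =\langle\xi,\,p_!\,L_i(X;\sha)\rangle. \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
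As a finite cover of a closed pseudomanifold, $X'$ is closed. Choose
$\sha\in SD(X,\Xa)$. Since $p$ preserves the orientation and the codimension of
strata, the self-dual complex $p^*\sha$ inherits the three conditions of
Definition \ref{def.sd}. Thus $(X',\Xa')$ is an L-pseudomanifold, and Theorem
\ref{thm.sheaf} reads $L_*(X',\Xa')=p_!\,L_*(X,\Xa)$. Applying $p_*$ gives the
second formula, because $p_*p_!=d$. Evaluating $1\in H^0(X)$ on the second
formula gives the statement on signatures.
\end{proof}


\section{The Hodge L-Class of $3$-Folds with Trivial Canonical Class}
\label{sec.bsy}

For a compact complex variety $X$, let $K_0(\Var/X)$ be the Grothendieck group
of varieties over $X$ modulo scissor relations. Brasselet, Sch\"urmann and
Yokura \cite[Thm.~3.1, Cor.~3.1]{bsy} construct homomorphisms
$T_{1*}:K_0(\Var/X)\to H_{2*}(X)$ and set $T_{1*}(X)=T_{1*}[\id_X]$. We use the
following properties.
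\begin{itemize}
\item[(T1)] $T_{1*}$ commutes with pushforward and with cross products.
\item[(T2)] $T_{1*}(X)=L_*(X)$ if $X$ is smooth and pure-dimensional.
\item[(T3)] $T_{1*}(X')=p_!\,T_{1*}(X)$ if $p:X'\to X$ is a finite \'etale
  cover. This is their Verdier-Riemann-Roch formula in relative dimension zero.
\end{itemize}
As in \cite{cover}, we also need Woolf's product formula
$L_*(X\times Y)=L_*(X)\times L_*(Y)$ for closed Witt spaces
\cite[Prop.~5.16]{woolf}, and the following splitting theorem.

\begin{prop}[Kawamata {\cite[Thm.~8.3]{kawamata}}] \label{prop.kawamata}
Let $X$ be a normal connected projective variety with canonical singularities
and numerically trivial canonical divisor. Then there is a finite \'etale cover
$F\times E\to X$, where $E$ is an abelian variety isogenous to the Albanese
variety of $X$, and $F$ is normal, connected and projective with canonical
singularities.
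\end{prop}

Canonical singularities are rational, so $\dim E=\dim H^1(X;\OO_X)$.

\begin{lemma} \label{lem.surface}
If $F$ is a normal connected projective variety of dimension at most $2$ with
canonical singularities, then $T_{1*}(F)=L_*(F)$.
\end{lemma}
\begin{proof}
In dimensions $0$ and $1$, $F$ is smooth and (T2) applies. Let $F$ be a
surface. Its singular points $x_i$ are du Val singularities, about which we use
the following standard facts (see \cite[Ch.~III]{bhpv}). They are quotient
singularities. The fiber over $x_i$ of the minimal resolution $f:F_0\to F$ is a
tree of, say, $r_i$ projective lines. The intersection matrix of all
$r=\sum r_i$ exceptional lines is negative definite.

In particular, $F$ is a rational homology manifold, and
$L_*(F)=[F]+\sigma(F)[\pt]$, where $\sigma(F)$ is the signature of the cup
product on $H^2(F)$. The exceptional set $\Ex$ has $H^1(\Ex)=0$. By the exact
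sequence of the pair $(F_0,\Ex)$, the map $f^*$ identifies
$H^2(F)\cong H^2(F_0,\Ex)$ with the orthogonal complement of the exceptional
lines in $H^2(F_0)$. It respects the forms, since $f$ has degree one. Hence
$\sigma(F)=\sigma(F_0)+r$.

A tree of $r_i$ projective lines can be cut into a point and $r_i$ affine
lines, so
\[ [f]=[\id_F]+\sum_i r_i\,[\aff^1\to\{x_i\}\subset F]
   \quad\text{in } K_0(\Var/F). \]
By (T1) and (T2), $T_{1*}[f]=f_*L_*(F_0)$ and
$T_{1*}[\aff^1\to\pt]=\sigma(\pr^1)-\sigma(\pt)=-1$. Therefore
\[ T_{1*}(F)=f_*L_*(F_0)+r[\pt]=[F]+(\sigma(F_0)+r)[\pt]=L_*(F). \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.bsy}]
Let $p:F\times E\to X$ be the cover of Proposition \ref{prop.kawamata}. Like
every proper algebraic map, it is stratified for suitable complex Whitney
stratifications \cite[p.~43]{smt}. As $\dim E>0$, Lemma \ref{lem.surface}
applies to $F$. Using (T1)--(T3), the product formula and Theorem
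\ref{thm.main}, we find
\[ p_!\,T_{1*}(X)=T_{1*}(F)\times T_{1*}(E)=L_*(F)\times L_*(E)
   =L_*(F\times E)=p_!\,L_*(X). \]
The transfer is injective because $p_*p_!=\deg p$. So $T_{1*}(X)=L_*(X)$.
\end{proof}


\section{An Example}
\label{sec.example}

In degree zero, Section \ref{sec.covers} compares two subspaces of
$X\times S^k$ with trivial normal bundle: the cover $X'$, and $d$ parallel
copies of $X$. By Lemma \ref{lem.transfer}, both are dual to the class
$d\cdot(1\times u_k)$. For the polynomial coverings studied by Hansen
\cite{hansen}, the comparison can be made by a formula.

\begin{example}
Let $P(x,z)=z^d+a_1(x)z^{d-1}+\cdots+a_d(x)$ have smooth coefficients
$a_j:X\to\cplx$ and simple roots for every $x\in X$. Its zero set
$X'\subset X\times\cplx$ is a $d$-fold cover of $X$. The monic polynomials
\[ P_t(x,z)=(1-t)P(x,z)+t(z^d-1),\qquad 0\leq t\leq 1, \]
form a smooth homotopy of maps $X\times S^2\to S^2$. The point $0$ is a regular
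value of $P_0$ with fiber $X'$, and of $P_1$ with fiber $d$ copies of $X$.
Homotopy invariance of the signature of regular fibers gives
$\sigma(X';p^*\sha)=d\cdot\sigma(X;\sha)$ for every self-dual complex $\sha$.
\end{example}

For a general cover, $S^2$ is replaced by a sphere of high dimension. Serre's
theorem then supplies the homotopy, after both maps have been multiplied by a
positive integer in the cohomotopy group.


\end{document}
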